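\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Corecursion, Parameters and Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An algebra for a functor is corecursive if every system of equations
  given by a coalgebra has a unique solution in it. It is completely
  iterative if this remains true when the equations may mention
  elements of the algebra. Ad\'amek and Milius proved that, among
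  finitary set functors, the two notions agree only for the functors
  $W\times(-)+Y$. They obtained a further example from a measurable
  cardinal, and asked whether such a hypothesis is needed. We classify
  all set functors for which the two notions agree: they are those
  that preserve binary unions of nonempty subsets. The ultrafilter
  functor is one of them, so no large cardinal is needed. Over ZF,
  further examples exist exactly when some set carries a nonprincipal
  ultrafilter. We also answer their question about the base category.
  Their theorem on functors preserving countable coproducts fails in
  some Grothendieck toposes, and its hypothesis of hyper-extensivity
  is necessary among countably extensive categories with a terminal
  object. On posets, graphs and presheaves, preservation of finite
  coproducts is already sufficient.
\end{abstract}

\maketitle

\section{Introduction}

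A definition by corecursion is a system of equations together with a
guarantee that it has exactly one solution. Given a functor $H$, such a
system is a coalgebra $X\to HX$: the elements of $X$ are variables, and
each variable is equated with one operation applied to other variables.
An $H$-algebra in which all these systems have unique solutions is
called \emph{corecursive}~\cite{CUV09}. Terminal coalgebras are the
basic examples.

One often wants to use values that are already known on the right-hand
sides. The systems then have type $X\to HX+A$, where $A$ is the carrier
of the algebra. Algebras in which all such systems have unique
solutions are called \emph{completely iterative}, or
\emph{cias}~\cite{Mil05}.

Parameters can make a difference. Take $HX=X\times X$, and equip the
set $\{p,q,\bot\}$ with the operation
\begin{equation}\label{eq:three}
  q\ast p=q, \qquad x\ast y=\bot \quad\text{in all other cases.}
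\end{equation}
The element $p$ is not a product, so a solution of a system without
parameters never takes the value $p$. It follows that it never takes
the value $q$ either, and the constant map $\bot$ is the only solution.
Thus the algebra is corecursive. However, the equation $x=x\ast p$ has
the two solutions $q$ and $\bot$.

Nothing of this kind happens when all operations are unary. Starting
from a variable and following the equations, one either reaches a
parameter or continues forever. Variables of the first kind are
evaluated by induction, and those of the second kind form a system
without parameters.

Ad\'amek and Milius~\cite{AM17} call $H$ a \emph{cia functor} if all
its corecursive algebras are completely iterative. They extend the
unary argument to functors that preserve countable coproducts, on
categories whose countable coproducts are well behaved
(\emph{hyper-extensive} categories). They also prove that every
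finitary cia functor on $\Set$ has the form $W\times(-)+Y$. If a
measurable cardinal exists, the functor of countably complete
ultrafilters is a cia functor that is not of this form. They leave the
following two questions open.
\begin{enumerate}
\item[(Q1)] Is a set-theoretic assumption needed to obtain a cia
  functor on $\Set$ other than $W\times(-)+Y$?
\item[(Q2)] Do their results hold beyond hyper-extensive categories,
  for instance in all extensive locally presentable categories?
\end{enumerate}

\medskip

Our main result describes all cia functors on $\Set$, without any
assumption of finitarity or accessibility (Theorem~\ref{thm:main}).
\begin{quote}\it
  A set functor is a cia functor if and only if it preserves binary
  unions of nonempty subsets.
\end{quote}
For sufficiency, we continue the evaluation of variables transfinitely
(Section~\ref{sec:suff}). Once it has stopped, a single binary union
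separates the evaluated variables from the others. For necessity, we
turn any element witnessing the failure of a binary union into an
algebra that behaves like~\eqref{eq:three} (Section~\ref{sec:nec}).
This construction needs no presentation of the functor by operations
and equations, which is why it applies to every set functor.

\medskip

We draw the consequences in Section~\ref{sec:cons}. First, the answer
to (Q1) is negative in ZFC: the ultrafilter functor is a cia functor,
and there are examples that are already $\aleph_1$-accessible. Second,
we determine the exact set-theoretic content of (Q1), which is the
existence of a nonprincipal ultrafilter. Third, cia functors on $\Set$
turn out to be closed under subfunctors, quotients, coproducts and
composition.

\medskip

In Section~\ref{sec:ext} we move to other base categories. The answer
to (Q2) is negative too, already for the identity functor on a
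Grothendieck topos. More precisely, a countably extensive category with
a terminal object is hyper-extensive if and only if its identity
functor is a cia functor (Theorem~\ref{thm:hyper}). On the other hand,
in the usual examples of hyper-extensive categories, the hypothesis on
the functor can be weakened from countable to finite coproducts
(Theorem~\ref{thm:finite}). Related work and remaining questions are
discussed in Sections~\ref{sec:rw} and~\ref{sec:fw}.

\section{Preliminaries}\label{sec:prelim}

Categories are locally small. Let $H$ be an endofunctor of a category
with binary coproducts, and let $a\colon HA\to A$ be an $H$-algebra.

\begin{definition}
  A \emph{solution} of a coalgebra $c\colon X\to HX$ is a morphism
  $s\colon X\to A$ such that $s=a\circ Hs\circ c$. The algebra is
  \emph{corecursive} if every coalgebra has a unique solution.

  A \emph{flat equation} is a morphism $e\colon X\to HX+A$. A
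  \emph{solution} of $e$ is a morphism $s\colon X\to A$ such that
  \[
    s=[a\circ Hs,\id_A]\circ e\,.
  \]
  The algebra is a \emph{cia} if every flat equation has a unique
  solution. The functor $H$ is a \emph{cia functor} if every
  corecursive $H$-algebra is a cia.
\end{definition}

Coalgebras are the flat equations that factor through $HX$, so every
cia is corecursive.

\begin{lemma}\label{lem:const}
  If $H$ is a cia functor, then so is $H(-)+Y$ for every object $Y$.
\end{lemma}
\begin{proof}
  Let $[a,y]\colon HA+Y\to A$ be corecursive. Every $H$-coalgebra is
  an $(H+Y)$-coalgebra with the same solutions. Hence $a$ is
  corecursive, and so it is a cia. A flat equation
  $e\colon X\to HX+Y+A$ has the same solutions as the flat equation
  $(\id_{HX}+[y,\id_A])\circ e$ for $H$.
\end{proof}

\subsection{Set functors}

Let $H\colon\Set\to\Set$ be any functor. For a subset $U\subseteq X$
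with inclusion $i$, we write $H[U]\subseteq HX$ for the image of $Hi$.
The ambient set $X$ will be clear from the context. Note that $H[U]$ is
monotone in $U$. An injection with nonempty domain has a left inverse,
so $H$ maps it to an injection.

The following facts are standard; the third is due to
Trnkov\'a~\cite{Trn69}. We include the proofs to make it visible that
they do not use the axiom of choice.

\begin{lemma}\label{lem:basic}
  Let $U,V\subseteq X$ and $u\in HX$.
  \begin{enumerate}
  \item If $u\in H[U]$ and $f\colon X\to Y$, then $Hf(u)\in H[f(U)]$,
    and $Hf(u)$ depends only on the restriction of $f$ to $U$.
  \item If $X\neq\emptyset$, $j\colon X\to Y$ is injective and
    $Hj(u)\in H[j(U)]$, then $u\in H[U]$.
  \item If $U\cap V\neq\emptyset$, then $H[U]\cap H[V]=H[U\cap V]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), write $u=Hi(u')$. Then $Hf(u)=H(f\circ i)(u')$, and
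  $f\circ i$ factors through $f(U)$. For (2), apply (1) to a left
  inverse of $j$.

  For (3), let $r\colon X\to X$ fix $U$ pointwise and send
  $X\setminus U$ to one point of $U\cap V$. Suppose
  $u\in H[U]\cap H[V]$. Since $r$ agrees with the identity on $U$, we
  have $u=Hr(u)$ by (1). Since $u\in H[V]$, we also have
  $Hr(u)\in H[r(V)]\subseteq H[U\cap V]$. The other inclusion is
  monotonicity.
\end{proof}

\begin{definition}\label{def:unions}
  A set functor $H$ \emph{preserves binary unions} if
  $H[U\cup V]=H[U]\cup H[V]$ for all nonempty subsets $U,V$ of any
  set. An element $u\in HX$ is \emph{mixed} if $X$ has a partition into
  two nonempty parts $U,V$ such that $u\notin H[U]\cup H[V]$.
\end{definition}

A functor preserves binary unions if and only if it has no mixed
elements. One direction is immediate. For the other, we may assume
$V\not\subseteq U$. We then use the partition of $U\cup V$ into $U$ and
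$V\setminus U$, and push forward along the inclusion of $U\cup V$. In
particular, every functor that preserves binary coproducts preserves
binary unions.

\begin{example}\label{ex:beta}
  The ultrafilter functor $\beta$ maps a set $X$ to the set of
  ultrafilters on $X$, with
  $\beta f(\U)=\{V\mid f^{-1}(V)\in\U\}$. For nonempty $U\subseteq X$,
  the set $\beta[U]$ consists of the ultrafilters that contain $U$.
  Hence $\beta$ preserves binary unions. In the presence of a
  nonprincipal ultrafilter on $\N$, it does not preserve the countable
  coproduct $\N=1+1+\cdots$.
\end{example}

\begin{example}
  The pair $(0,1)$ is a mixed element for $X\mapsto X\times X$. The set
  $\{0,1\}$ is one for the powerset functor, and the uniform
  distribution on $\{0,1\}$ is one for the distribution functor.
\end{example}

\section{Eliminating parameters}\label{sec:suff}

We first show that preservation of binary unions is sufficient. The
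next example shows why following the equations for finitely many steps
is no longer enough.

\begin{example}
  Consider a flat equation for $\beta$ with variables
  $x_0,x_1,\dots,x_\omega$. Let $e(x_0)$ be a parameter, let
  $e(x_{n+1})$ be the principal ultrafilter at $x_n$, and let
  $e(x_\omega)$ be a nonprincipal ultrafilter concentrated on
  $\{x_n\mid n\in\N\}$. The variable $x_\omega$ is not evaluated at any
  finite stage, and it belongs to no subsystem without parameters. It
  is evaluated at stage $\omega$.
\end{example}

\begin{proposition}\label{prop:suff}
  A set functor that preserves binary unions is a cia functor.
\end{proposition}
\begin{proof}
  Let $a\colon HA\to A$ be corecursive, and let $e\colon X\to HX+A$.
  Put $W_0=e^{-1}(A)$. If $W_0$ is empty, then $e$ is a coalgebra and
  we are done. Assume therefore that $W_0$, and hence $A$, is nonempty.
  For each ordinal $\alpha>0$, define
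  \[
    W_\alpha=W_0\cup\{x\in X\mid e(x)\in H[W_{<\alpha}]\},
    \qquad\text{where } W_{<\alpha}=\bigcup_{\gamma<\alpha}W_\gamma\,.
  \]
  This is an increasing chain of subsets of $X$. It stabilises at a
  nonempty set $W$ satisfying
  \begin{equation}\label{eq:fix}
    W=W_0\cup\{x\in X\mid e(x)\in H[W]\}\,.
  \end{equation}
  The \emph{rank} of $x\in W$ is the least $\alpha$ with
  $x\in W_\alpha$. We say that a map $s\colon X\to A$ \emph{solves} the
  variable $x$ if
  \begin{equation}\label{eq:solves}
    s(x)=[a\circ Hs,\id_A](e(x))\,.
  \end{equation}

  For $x\in W$, Lemma~\ref{lem:basic}(1) shows that the right-hand side
  of~\eqref{eq:solves} depends only on the values of $s$ at variables
  of smaller rank. To compute it from those values, one may extend them
  to $X$ by a fixed element of $A$. By recursion on the rank, there is
  therefore a map $s_W\colon W\to A$ with the following property: a map
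  $s\colon X\to A$ solves every variable of $W$ if and only if it
  extends $s_W$. If $W=X$, this proves the claim.

  Otherwise, let $C=X\setminus W$, with inclusion $i$. For $x\in C$,
  Equation~\eqref{eq:fix} gives $e(x)\in HX\setminus H[W]$. Both $W$
  and $C$ are nonempty, so $HX=H[W]\cup H[C]$, and thus
  $e(x)\in H[C]$. Since $Hi$ is injective, there is a unique coalgebra
  $c\colon C\to HC$ with $Hi(c(x))=e(x)$ for all $x\in C$. A map $s$
  solves every variable of $C$ if and only if $s\circ i$ is a solution
  of $c$. By corecursiveness, $c$ has a unique solution $s_C$. Hence
  $[s_W,s_C]$ is the unique solution of $e$.
\end{proof}

\section{Algebras from mixed elements}\label{sec:nec}

For the converse, we need a supply of corecursive algebras for an
arbitrary set functor. We use a familiar form of guardedness: the
algebra pushes every level of a tower into the next one.

\begin{lemma}\label{lem:tower}
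  Let $a\colon HA\to A$ be an algebra. Let
  $A=A_0\supseteq A_1\supseteq A_2\supseteq\cdots$ be subsets whose
  intersection is a singleton $\{\bot\}$. If
  $a(H[A_k])\subseteq A_{k+1}$ for all $k$, then the algebra is
  corecursive.
\end{lemma}
\begin{proof}
  Let $c\colon X\to HX$. If a map $s\colon X\to A$ takes its values in
  $A_k$, then $Hs$ takes its values in $H[A_k]$, and so
  $a\circ Hs\circ c$ takes its values in $A_{k+1}$.

  By induction, every solution thus takes its values in all the $A_k$,
  so it is the constant map $\bot$. Conversely, if $s$ is this constant
  map, then $a\circ Hs\circ c$ takes its values in all the $A_{k+1}$,
  so it equals $s$.
\end{proof}

The hypothesis of this lemma leaves $a$ almost unconstrained on elements
that depend on $A_0\setminus A_1$. Parameters give access to those
elements. Some care is needed, because identifying two arguments of a
mixed element may destroy its dependence on the others. We therefore
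keep all arguments distinct, and give each variable its own copy of the
parameters.

\begin{proposition}\label{prop:nec}
  Let $X$ be partitioned into nonempty sets $U$ and $V$, and let
  $u\in HX$ lie in neither $H[U]$ nor $H[V]$. Then the set
  \[
    A=U+(U\times V)+\{\bot\}
  \]
  carries a corecursive $H$-algebra in which some flat equation has two
  distinct solutions.
\end{proposition}
\begin{proof}
  For $x\in U$, define an injection $j_x\colon X\to A$ by
  \[
    j_x(y)=y \quad (y\in U), \qquad j_x(v)=(x,v)\quad (v\in V),
  \]
  and put $u_x=Hj_x(u)$. Then $u_x\in H[j_x(X)]$. We claim that
  \begin{equation}\label{eq:dep}
    u_x\notin H[A\setminus(\{x\}\times V)]
    \qquad\text{and}\qquad
    u_x\notin H[A\setminus U]\,.
  \end{equation}
  The intersection of $j_x(X)$ with $A\setminus(\{x\}\times V)$ is the
  nonempty set $j_x(U)$. If the first assertion failed,
  Lemma~\ref{lem:basic}(3) would give $u_x\in H[j_x(U)]$, and then
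  Lemma~\ref{lem:basic}(2) would give $u\in H[U]$. Similarly, the
  intersection of $j_x(X)$ with $A\setminus U$ is the nonempty set
  $j_x(V)$, so a failure of the second assertion would give
  $u\in H[V]$. This proves~\eqref{eq:dep}.

  For $y\in U$ with $y\neq x$, the set $j_y(X)$ is disjoint from
  $\{x\}\times V$. Hence $u_y\neq u_x$ by the first assertion
  of~\eqref{eq:dep}. We may therefore define $a\colon HA\to A$ by
  \[
    a(u_x)=x\quad(x\in U),\qquad a(t)=\bot\quad\text{for all other } t\,.
  \]
  The image of $a$ lies in $U\cup\{\bot\}$. Again by the first
  assertion of~\eqref{eq:dep}, no $u_x$ lies in $H[U\cup\{\bot\}]$, so
  $a$ maps this set into $\{\bot\}$. Lemma~\ref{lem:tower} thus applies
  to the tower
  \[
    A\;\supseteq\; U\cup\{\bot\}\;\supseteq\;\{\bot\}\;\supseteq\;
    \{\bot\}\;\supseteq\;\cdots,
  \]
  and the algebra is corecursive.

  Now use the set $A$ itself as the set of variables, and define
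  $e\colon A\to HA+A$ as follows. For $x\in U$, let $e(x)$ be the
  element $u_x$ of $HA$. For $z\in A\setminus U$, let $e(z)$ be the
  parameter $z$.

  The identity of $A$ is a solution of $e$, because $a(u_x)=x$. Let
  $s\colon A\to A$ send $U$ to $\bot$ and fix all other elements. For
  $x\in U$ we have $Hs(u_x)\in H[A\setminus U]$. By the second
  assertion of~\eqref{eq:dep}, this element is different from every
  $u_y$. Hence $a(Hs(u_x))=\bot=s(x)$, and $s$ is a solution too. The
  two solutions differ since $U$ is nonempty.
\end{proof}

For $HX=X\times X$ and singletons $U$ and $V$, this construction yields
the algebra~\eqref{eq:three}. Combining the two propositions, we obtain
the classification.

\begin{theorem}\label{thm:main}
  For every functor $H\colon\Set\to\Set$, the following are equivalent.
  \begin{enumerate}
  \item $H$ is a cia functor.
  \item In every corecursive $H$-algebra, every flat equation has at
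    most one solution.
  \item $H$ preserves binary unions.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Clearly (1) implies (2). If (3) fails, then $H$ has a mixed element,
  and (2) fails by Proposition~\ref{prop:nec}. Finally, (3) implies (1)
  by Proposition~\ref{prop:suff}.
\end{proof}

None of the proofs so far uses the axiom of choice.

\section{The cia functors on sets}\label{sec:cons}

We call a set functor \emph{linear} if its restriction to nonempty sets
is naturally isomorphic to that of $W\times(-)+Y$, for some sets $W$
and $Y$. We ignore the value at the empty set, since it plays no role
in Definition~\ref{def:unions}.

\subsection{Linear functors and ultrafilters}

\begin{lemma}\label{lem:linear}
  A set functor $H$ is linear if and only if, for every nonempty $X$,
  each element of $HX$ lies in $H[\{x\}]$ for some $x\in X$.
\end{lemma}
\begin{proof}
  The condition is clearly necessary. Conversely, for $p\in H1$ and
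  $x\in X$, write $p\cdot x$ for the image of $p$ under
  $H(x\colon 1\to X)$. By assumption, every element of $HX$ has this
  form. The element $p$ is recovered from $p\cdot x$ by applying $H$ to
  the map $X\to 1$.

  Let $Y$ be the set of those $p\in H1$ with $p\cdot 0=p\cdot 1$ in
  $H\{0,1\}$, and let $W=H1\setminus Y$. If $p\in Y$, then $p\cdot x$
  is independent of $x$, as one sees using maps $\{0,1\}\to X$. If
  $p\in W$, then $x\mapsto p\cdot x$ is injective, as one sees using
  maps $X\to\{0,1\}$. We thus get a natural bijection
  $W\times X+Y\to HX$.
\end{proof}

We can now answer (Q1), and say exactly what it depends on.

\begin{theorem}[ZF]\label{thm:ultra}
  There is a nonlinear cia functor on $\Set$ if and only if some set
  carries a nonprincipal ultrafilter. In particular, the ultrafilter
  functor is a nonlinear cia functor in ZFC.
\end{theorem}
\begin{proof}
  The functor $\beta$ is a cia functor by Example~\ref{ex:beta} and
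  Theorem~\ref{thm:main}. A nonprincipal ultrafilter lies in no set
  $\beta[\{x\}]$. If one exists, then $\beta$ is not linear, by
  Lemma~\ref{lem:linear}.

  Conversely, let $H$ be a nonlinear cia functor. By
  Lemma~\ref{lem:linear}, there are a nonempty set $X$ and an element
  $u\in HX$ lying in no $H[\{x\}]$. Put
  \[
    \U=\{U\subseteq X\mid U\neq\emptyset \text{ and } u\in H[U]\}\,.
  \]
  This family is upward closed, contains $X$, and contains no
  singleton. By Theorem~\ref{thm:main}, it contains at least one set
  from each complementary pair.

  It remains to show that $\U$ is closed under binary intersections.
  Let $U,V\in\U$, and suppose that they are disjoint. Pick $x\in U$.
  Applying Lemma~\ref{lem:basic}(3) to $U$ and $V\cup\{x\}$ gives
  $u\in H[\{x\}]$, a contradiction. Hence $U\cap V\neq\emptyset$, and
  $U\cap V\in\U$ by the same lemma. So $\U$ is a nonprincipal
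  ultrafilter.
\end{proof}

From now on we work in ZFC. Let $\kappa$ be an infinite regular
cardinal. Recall that $H$ is \emph{$\kappa$-accessible} if every element
of every $HX$ lies in $H[U]$ for some $U\subseteq X$ with
$|U|<\kappa$. \emph{Finitary} means $\aleph_0$-accessible. The first
item below is the classification of~\cite{AM17}. The second shows that
it already fails at the next cardinal.

\begin{corollary}\label{cor:acc}\leavevmode
  \begin{enumerate}
  \item A finitary set functor is a cia functor if and only if it is
    linear.
  \item There is a nonlinear $\aleph_1$-accessible cia functor.
  \item A $\kappa$-accessible set functor that is not a cia functor has
    a corecursive algebra of cardinality less than $\kappa$ that is not
    a cia.
  \end{enumerate}
\end{corollary}
\begin{proof}
  (1) Linear functors preserve binary unions. Conversely, let $H$ be a
  finitary functor preserving binary unions, and let $X$ be nonempty.
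  Each $u\in HX$ lies in $H[U]$ for a finite nonempty $U$. By induction
  on $|U|$, it lies in $H[\{x\}]$ for some $x\in U$. Now apply
  Lemma~\ref{lem:linear}.

  (2) Take the subfunctor of $\beta$ formed by the ultrafilters that
  contain a countable set. It is $\aleph_1$-accessible and preserves
  binary unions. A nonprincipal ultrafilter on $\N$ shows that it is
  not linear.

  (3) Let $u\in HX$ be mixed with respect to the partition $U,V$.
  Choose $X'\subseteq X$ with $|X'|<\kappa$ and $u\in H[X']$. The set
  $X'$ meets both $U$ and $V$, and any preimage of $u$ in $HX'$ is mixed
  with respect to $U\cap X'$ and $V\cap X'$. Apply
  Proposition~\ref{prop:nec} to this preimage.
\end{proof}

\subsection{Closure properties}

The criterion of Theorem~\ref{thm:main} does not mention algebras, and
it is inherited along the usual constructions on functors.

\begin{corollary}\label{cor:closure}
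  The cia functors on $\Set$ are closed under coproducts, quotients,
  subfunctors and composition.
\end{corollary}
\begin{proof}
  We check that no mixed elements appear. Let $X$ be partitioned into
  nonempty sets $U$ and $V$. The case of coproducts is immediate. For a
  componentwise surjective $q\colon H\Rightarrow G$, naturality gives
  $q_X(H[U])\subseteq G[U]$, and likewise for $V$.

  Let $G$ be a subfunctor of $H$, and let $u\in GX\cap H[U]$. Choose
  $r\colon X\to X$ fixing $U$ pointwise and with image $U$. Then
  $u=Hr(u)=Gr(u)\in G[U]$, by Lemma~\ref{lem:basic}(1). The same holds
  for $V$.

  Finally, let $G$ and $H$ be cia functors. If $H1$ is empty, then $H$
  is constantly empty and $GH$ is constant. Otherwise, $H[U]$ and
  $H[V]$ are nonempty sets covering $HX$, so
  $GHX=G[H[U]]\cup G[H[V]]$. Since $HU\to H[U]$ is a bijection, we have
  $G[H[U]]=(GH)[U]$, and likewise for $V$.
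\end{proof}

\begin{example}
  Let $QX$ be obtained from $\beta X$ by identifying all principal
  ultrafilters. Since $\beta f$ preserves principal ultrafilters, this
  defines a quotient functor $Q$ of $\beta$. It is a cia functor by
  Corollary~\ref{cor:closure}.

  The functor $Q$ is not of the form $G(-)+Y$ with $G$ preserving
  finite coproducts, even on nonempty sets. Indeed, $Q1$ and $Q(1+1)$
  are both singletons, which would force $G1=\emptyset$. Then $Q$ would
  be constant on nonempty sets, whereas $Q\N$ is infinite. Thus unions
  cannot be replaced in Theorem~\ref{thm:main} by coproducts up to a
  constant summand.
\end{example}

\section{Extensive categories}\label{sec:ext}

A category is \emph{countably extensive} if it has countable coproducts
and these are disjoint and stable under pullback. It is
\emph{infinitary extensive} if the same holds for all small coproducts.
We call a coproduct injection $U\to X$ a \emph{summand} of $X$.

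We use the following standard facts about these
categories~\cite{CLW93}. Summands are monomorphisms, and the summands of
$X$ form a Boolean algebra, whose least element is the initial object
$0$. Preimages along morphisms are Boolean homomorphisms. A morphism
into a coproduct exhibits its domain as the coproduct of the preimages
of the components. The summands of $X$ form a set, since each is the
preimage of the first component under some morphism $X\to X+X$.

\begin{definition}
  A countably extensive category is
  \emph{hyper-extensive}~\cite{ABMV08} if, for every countable family
  of pairwise disjoint summands $U_n$ of an object $X$, the induced
  morphism $\coprod_n U_n\to X$ is a summand. We call an infinitary
  extensive category \emph{completely hyper-extensive} if this holds
  for all small families.
\end{definition}

\begin{example}
  Suppose that every object of an infinitary extensive category is a
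  coproduct of connected objects. Every summand is then the coproduct
  of some of these components, so the category is completely
  hyper-extensive. This covers sets, posets, graphs and all presheaf
  categories.
\end{example}

\subsection{Functors preserving finite coproducts}

The next lemma is the categorical form of the construction in
Proposition~\ref{prop:suff}. Its second case is essentially the
decomposition used in~\cite{AM17}.

\begin{lemma}\label{lem:split}
  Let $H$ be an endofunctor of $\C$. Assume that either
  \begin{enumerate}
  \item $\C$ is completely hyper-extensive and $H$ preserves finite
    coproducts, or
  \item $\C$ is hyper-extensive and $H$ preserves countable coproducts.
  \end{enumerate}
  For every $e\colon X\to HX+B$, there are an ordinal $\lambda$ and a
  decomposition $X=W+C$, with $W=\coprod_{\alpha<\lambda}D_\alpha$,
  such that $e$ restricts to morphisms
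  \[
    e_\alpha\colon D_\alpha\to HW_{<\alpha}+B
    \qquad\text{and}\qquad
    c\colon C\to HC\,,
  \]
  where $W_{<\alpha}=\coprod_{\gamma<\alpha}D_\gamma$.
\end{lemma}
\begin{proof}
  Let $U$ be a summand of $X$, with complement $U'$. Then $HU+B$ is a
  summand of $HX+B$, with complement $HU'$. Put
  $\Phi(U)=e^{-1}(HU+B)$, and define recursively
  \[
    D_\alpha=\Phi(W_{<\alpha})\setminus W_{<\alpha}\,.
  \]
  The $D_\alpha$ are pairwise disjoint. Hence each $W_{<\alpha}$ is a
  summand: for all $\alpha$ in case (1), and for $\alpha\leq\omega$ in
  case (2). By construction, $e$ restricts to morphisms $e_\alpha$ as
  required.

  We claim that $\Phi(W_{<\lambda})\leq W_{<\lambda}$ for some
  $\lambda$. In case (1), the nonzero $D_\alpha$ are pairwise distinct
  elements of a set, so $D_\lambda=0$ for some $\lambda$. In case (2),
  take $\lambda=\omega$. Then $\Phi(W_{<\omega})$ is the coproduct of
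  $e^{-1}(B)=\Phi(0)$ and the summands $e^{-1}(HD_n)\leq\Phi(W_{<n+1})$.
  Each of these lies below $W_{<\omega}$, which proves the claim.

  Put $W=W_{<\lambda}$, and let $C$ be its complement. Taking
  complements in $\Phi(W)\leq W$ gives $C\leq e^{-1}(HC)$.
\end{proof}

\begin{theorem}\label{thm:finite}
  Under either hypothesis of Lemma~\ref{lem:split}, the functors $H$
  and $H(-)+Y$ are cia functors, for every object $Y$.
\end{theorem}
\begin{proof}
  Let $a\colon HA\to A$ be corecursive, and decompose a flat equation
  $e\colon X\to HX+A$ as in the lemma. A morphism $s\colon X\to A$ is
  given by its components $s_\alpha\colon D_\alpha\to A$ and
  $s_C\colon C\to A$. It is a solution if and only if
  \[
    s_\alpha=\bigl[a\circ H[s_\gamma]_{\gamma<\alpha},\ \id_A\bigr]
      \circ e_\alpha \quad(\alpha<\lambda)
    \qquad\text{and}\qquad
    s_C=a\circ Hs_C\circ c\,.
  \]
  The equations on the left determine the $s_\alpha$ by transfinite
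  recursion. The equation on the right has a unique solution by
  corecursiveness. The statement about $H(-)+Y$ follows from
  Lemma~\ref{lem:const}.
\end{proof}

The description of free corecursive algebras in~\cite{AM17} extends as
well. The free $H$-algebra on $Y$ takes the place of $\coprod_n H^nY$.

\begin{proposition}\label{prop:free}
  Let $\C$ be completely hyper-extensive, and let $H$ preserve finite
  coproducts. Suppose that $H$ has a terminal coalgebra
  $\tau\colon T\to HT$, and a free algebra $\varphi\colon HF\to F$ on
  $Y$, with unit $\eta$. Then $T+F$, with structure
  $b=\tau^{-1}+\varphi$, is both the free corecursive algebra and the
  free cia on $Y$.
\end{proposition}
\begin{proof}
  The algebra $T+F$ is the coproduct of the algebras $T$ and $F$.
  Algebra morphisms from $T$ to an algebra $A$ are the solutions of
  $\tau$ in $A$, so there is exactly one when $A$ is corecursive. Hence
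  every morphism from $Y$ to a corecursive algebra extends uniquely to
  an algebra morphism on $T+F$. By Theorem~\ref{thm:finite}, it remains
  to prove that $T+F$ is corecursive.

  The morphism $[\varphi,\eta]\colon HF+Y\to F$ is invertible by
  Lambek's lemma. Apply Lemma~\ref{lem:split} to its inverse $e$,
  obtaining $F=W+C$. As $e$ maps $C$ into $HC$, we have
  $e^{-1}(HW+Y)\leq W$. So $W$ is a subalgebra through which $\eta$
  factors. By freeness, $W=F$, that is,
  $F=\coprod_{\alpha<\lambda}D_\alpha$. Moreover, $e\circ\varphi$ is
  the injection of $HF$, so $b^{-1}(D_\alpha)\leq HW_{<\alpha}$.

  Let $s\colon X\to T+F$ be a solution of a coalgebra
  $d\colon X\to HX$. We show by induction that $s^{-1}(D_\alpha)=0$.
  The induction hypothesis gives $s^{-1}(W_{<\alpha})=0$, so $s$
  factors through the complement $R$ of $W_{<\alpha}$ in $T+F$. Then
  $Hs$ factors through $HR$, which is disjoint from $HW_{<\alpha}$.
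  Since $s=b\circ Hs\circ d$, we get $s^{-1}(D_\alpha)=0$.

  Thus every solution factors through $T$. Solutions in $T$ are the
  coalgebra morphisms from $d$ to $\tau$, and there is exactly one.
\end{proof}

\subsection{Hyper-extensivity is necessary}

We finally turn to (Q2). The hypothesis on the base category can be
recovered from the conclusion, applied to a single algebra for the
identity functor.

\begin{theorem}\label{thm:hyper}
  For a countably extensive category $\C$ with a terminal object, the
  following are equivalent.
  \begin{enumerate}
  \item $\C$ is hyper-extensive.
  \item Every endofunctor of $\C$ preserving countable coproducts is a
    cia functor.
  \item The identity functor of $\C$ is a cia functor.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:finite} shows that (1) implies (2), and clearly (2)
  implies (3). Assume (3). Let $A$ be the coproduct of copies of $1$
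  indexed by $\N\cup\{\infty\}$. Let $a\colon A\to A$ send the
  component $n$ to the component $n+1$, and fix the component $\infty$.

  We first check that this algebra is corecursive. A solution $s$ of
  $c\colon X\to X$ satisfies $s=a^{n+1}\circ s\circ c^{n+1}$ for all
  $n\in\N$. The preimage of the component $n$ under $a^{n+1}$ is $0$,
  so $s^{-1}(n)=0$. Hence $s$ factors through the component $\infty$.
  There is exactly one such morphism, and it is a solution. By (3), the
  algebra is therefore a cia.

  Now let $U_0,U_1,\dots$ be pairwise disjoint summands of an object
  $X$. Let $R_n$ be the complement of $U_0+\dots+U_{n-1}$, so that
  $R_0=X$ and $R_n=U_n+R_{n+1}$. Put $Z=\coprod_n R_n$, and define
  $e\colon Z\to Z+A$ on the component $R_n$ as follows. On $U_n$, it is
  the morphism to the component $0$ of $A$. On $R_{n+1}$, it is the
  injection of the next component of $Z$.

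  Let $s=[s_n]_n$ be the solution of $e$. Then $s_n$ has constant value
  $0$ on $U_n$, and agrees with $a\circ s_{n+1}$ on $R_{n+1}$. By
  induction, $s_0$ agrees with $a^n\circ s_n$ on $R_n$. Hence $s_0$ has
  constant value $k$ on $U_k$ for every $k$, and its restriction to
  $R_{n+1}$ avoids the component $n$. Since
  $X=U_0+\dots+U_n+R_{n+1}$, this gives $s_0^{-1}(n)=U_n$. Pulling back
  the coproduct $A$ along $s_0$ yields
  \[
    X\;=\;\coprod_{n\in\N}U_n\;+\;s_0^{-1}(\infty)\,,
  \]
  which proves (1).
\end{proof}

\begin{corollary}\label{cor:topos}
  There is an extensive locally presentable category on which the
  identity functor is not a cia functor.
\end{corollary}
\begin{proof}
  Take the category of sheaves on the one-point compactification of the
  discrete space $\N$. It is a Grothendieck topos, hence infinitary
  extensive and locally presentable. The summands of its terminal
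  object are the clopen subsets of the space. The singletons $\{n\}$
  are pairwise disjoint summands, and their coproduct is the open set
  $\N$, which is not closed. So the category is not hyper-extensive,
  and Theorem~\ref{thm:hyper} applies.
\end{proof}

\section{Related Work}\label{sec:rw}

Corecursive algebras were introduced by Capretta, Uustalu and
Vene~\cite{CUV09}, and completely iterative algebras by
Milius~\cite{Mil05}. Free corecursive algebras and the associated
monads were studied by Ad\'amek, Haddadi and Milius~\cite{AHM14}.

The closest earlier work is that of Ad\'amek and Milius~\cite{AM17}. It
contains the notion of cia functor, the countable case of
Theorem~\ref{thm:finite}, the description of free corecursive algebras
in that case, the classification in Corollary~\ref{cor:acc}(1), and the
example based on a measurable cardinal. Separating the variables that
reach a parameter from the others is their method. Our sufficiency
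proofs continue it beyond stage $\omega$, in the manner of the
well-founded recursion of Osius~\cite{Osi74} and Taylor~\cite{Tay99}.
To our knowledge, the classification of arbitrary set functors, the
construction of Proposition~\ref{prop:nec} and the necessity of
hyper-extensivity are new.

The analysis of an element of $HX$ through the subsets that support it
goes back to Trnkov\'a~\cite{Trn69,Trn71}. The connection between
ultrafilters and preservation of finite coproducts, which underlies
Theorem~\ref{thm:ultra}, appears in her work and in that of
B\"orger~\cite{Bor87}. Hyper-extensive categories were introduced by
Ad\'amek, B\"orger, Milius and Velebil~\cite{ABMV08} in their study of
iterative algebras. It was already known that extensive categories need
not be hyper-extensive; Corollary~\ref{cor:topos} shows that the
difference affects the cia property.

\section{Future work}\label{sec:fw}

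The necessity part of Theorem~\ref{thm:main} is specific to one-sorted
sets. On $\Set\times\Set$, the functor
$(X,Y)\mapsto(\emptyset,X\times X)$ does not preserve binary unions.
Yet all its algebras are cias, because the binary operation cannot
occur in a cycle of equations. A classification for many-sorted sets,
or for presheaves, has to account for the dependencies between sorts.

The algebras of Proposition~\ref{prop:nec} fail to be cias because
solutions are not unique. We have not determined the set functors for
which every flat equation has at least one solution in every
corecursive algebra.

Finally, Theorem~\ref{thm:hyper} identifies the base categories on
which preservation of countable coproducts is sufficient. For finite
coproducts, Theorem~\ref{thm:finite} gives a sufficient condition on
the base category, and we do not know whether it is necessary.

\begin{thebibliography}{ABMV08}

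\bibitem[ABMV08]{ABMV08}
J.~Ad\'amek, R.~B\"orger, S.~Milius and J.~Velebil.
Iterative algebras: how iterative are they?
\emph{Theory and Applications of Categories} 19:61--92, 2008.

\bibitem[AHM14]{AHM14}
J.~Ad\'amek, M.~Haddadi and S.~Milius.
Corecursive algebras, corecursive monads and Bloom monads.
\emph{Logical Methods in Computer Science} 10(3), 2014.

\bibitem[AM17]{AM17}
J.~Ad\'amek and S.~Milius.
On corecursive algebras for functors preserving coproducts.
In \emph{Proc.\ CALCO 2017}, LIPIcs 72, 2017.

\bibitem[B\"or87]{Bor87}
R.~B\"orger.
Coproducts and ultrafilters.
\emph{Journal of Pure and Applied Algebra} 46:35--47, 1987.

\bibitem[CLW93]{CLW93}
A.~Carboni, S.~Lack and R.~F.~C. Walters.
Introduction to extensive and distributive categories.
\emph{Journal of Pure and Applied Algebra} 84:145--158, 1993.

\bibitem[CUV09]{CUV09}
V.~Capretta, T.~Uustalu and V.~Vene.
Corecursive algebras: a study of general structured corecursion.
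In \emph{Proc.\ SBMF 2009}, LNCS 5902, pages 84--100. Springer, 2009.

\bibitem[Mil05]{Mil05}
S.~Milius.
Completely iterative algebras and completely iterative monads.
\emph{Information and Computation} 196:1--41, 2005.

\bibitem[Osi74]{Osi74}
G.~Osius.
Categorical set theory: a characterization of the category of sets.
\emph{Journal of Pure and Applied Algebra} 4:79--119, 1974.

\bibitem[Tay99]{Tay99}
P.~Taylor.
\emph{Practical Foundations of Mathematics}.
Cambridge University Press, 1999.

\bibitem[Trn69]{Trn69}
V.~Trnkov\'a.
Some properties of set functors.
\emph{Commentationes Mathematicae Universitatis Carolinae}
10:323--352, 1969.

\bibitem[Trn71]{Trn71}
V.~Trnkov\'a.
On descriptive classification of set-functors I.
\emph{Commentationes Mathematicae Universitatis Carolinae}
12:143--174, 1971.

\end{thebibliography}

\end{document}
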